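\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rem}{\medskip\noindent\emph{Remark. }}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1 --}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\title[Locating the mushy region]{Locating the mushy region in a nonlocal two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-phase Stefan problem in which heat is exchanged through a convolution kernel of range $\eps$. The initial enthalpy is any bounded function without a mushy region. We prove that the solution is trapped pointwise, up to an arbitrary power of $\eps$, between two solutions of the classical Stefan problem whose data are obtained by moving the initial level sets a distance $O(\eps\log^4(1/\eps))$. The mushy region lies between the two classical interfaces. This holds in every dimension and past singularities, with no regularity or nondegeneracy assumption, and the distance is optimal up to the logarithmic factor. We deduce rates for the free boundaries, both in the macroscopic limit and for large times.
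\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the position of the phases in the nonlocal Stefan problem
\begin{equation}\label{eq:nonlocal}
\left\{
\begin{aligned}
&\partial_tU=\frac{J_\eps*V-V}{\sigma\eps^2},\quad V=\Gamma(U)\quad\text{in }\R^N\times(0,\infty),\\
&U(\cdot,0)=f.
\end{aligned}
\right.
\end{equation}
The temperature $V$ is related to the enthalpy $U$ through
\[
\Gamma(a)=\frac{(a-1)_+}{c_+}-\frac{a_-}{c_-},\qquad c_\pm>0.
\]
The kernel $J$ is nonnegative, continuous and radial, with unit mass and support of radius $1$. We put $J_\eps=\eps^{-N}J(\cdot/\eps)$ and $\sigma=\frac1{2N}\int|x|^2J$.

\head{The local model} As $\eps\to0$ one recovers the classical two-phase Stefan problem \cite{Me},
\begin{equation}\label{eq:local}
\partial_tu=\Delta v,\qquad v=\Gamma(u),\qquad u(\cdot,0)=f.
\end{equation}
Water occupies $\{u\ge1\}$, ice occupies $\{u\le0\}$, and $\{0<u<1\}$ is the \emph{mushy region}. We call $f$ \emph{sharp} if $f\notin(0,1)$ a.e. Solutions of \eqref{eq:local} with sharp data remain sharp \cite{GZ}. Their interface may advance and recede, keep corners and change its topology, and the heat flux may degenerate on it; see \cite{ACS,PV}.

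\head{The nonlocal model} Br\"andle, Chasseigne and Quir\'os \cite{BCQ} proposed \eqref{eq:nonlocal}, for $f\ge0$, as a mesoscopic model of melting. They showed that sharp data create a mushy region at once, and that solutions converge in $L^1_{\rm loc}$ to those of \eqref{eq:local}. They also pointed out that this convergence is too weak to give convergence of the mushy regions. The two-phase version is due to Chasseigne and Sastre-Gómez \cite{CS}. As these authors stress, with two phases the water region no longer grows monotonically, and the Baiocchi transform no longer leads to an obstacle problem.

\head{Main result} For $\delta>0$ let $u^{\pm\delta}$ be the solutions of the \emph{local} problem with data
\begin{equation}\label{eq:dilated}
f^{\delta}(x)=\esssup_{B_\delta(x)}f,\qquad f^{-\delta}(x)=\essinf_{B_\delta(x)}f .
\end{equation}
Let $f$ be bounded and sharp. Theorem~\ref{thm:main} states that, for every $T\ge2$, the solution $U_\eps$ of \eqref{eq:nonlocal} satisfies
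\[
u^{-\delta}-\frac1T\le U_\eps\le u^{\delta}+\frac1T\quad\text{in }\R^N\times[0,T\eps^2],\qquad \delta=C\eps\log^4T .
\]
Moreover, its mushy region lies between the interfaces of $u^{-\delta}$ and $u^\delta$. The constant depends on $f$ only through $\|f\|_\infty$. Taking for $T$ a large power of $1/\eps$, we see that the nonlocal interaction has no more effect than an uncertainty of order $\eps\log^4(1/\eps)$ in the initial positions. This is optimal up to the logarithm, since the mushy region itself can have width $\eps$.

\head{Earlier work} Convergence without a rate is known in considerable generality \cite{AMRT,BCQ,CLZ,dTEJ}. Quantitative results for related approximations are mostly in integral norms. They include $L^1$ continuous dependence on the kernel \cite{ACJ} and energy estimates for discretizations of \eqref{eq:local} \cite{JR,MNV}. Such estimates have been turned into information on the interface when there is an obstacle formulation \cite{BC}, or when the solution is assumed to be nondegenerate \cite{No}. We know of no previous pointwise estimate for the two-phase problem \eqref{eq:nonlocal}. If $f\ge1$ both equations are linear, and our statement reduces to a Gaussian approximation of the kind proved by Zaitsev \cite{Za}.

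\head{About the proof} Dilating the data produces two ordered families of solutions, one local and one nonlocal. We measure the amount $G(n)$ by which a nonlocal solution exceeds a local one placed $2n$ levels above it. A one-sided $H^{-1}$ estimate bounds $G(n)$ by error terms, and we bound each of these by the \emph{decrement} of $G$ over a fixed number of levels. Hence $G$ decays exponentially.

Several ingredients are borrowed. The $H^{-1}$ structure of \eqref{eq:local} goes back to Brezis \cite{Br}, families of sup-convolutions are a basic tool in \cite{ACS}, and the last step is Widman's hole filling \cite{Wi}. Lemma~\ref{lem:temperature} combines a doubling of the time variable, as in \cite{Ot}, with an analytic form of Skorokhod's embedding.

\head{Notation} We write $a_\pm=\max(\pm a,0)$, $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and $\delta_0$ for the Dirac mass. The letters $U,V$ refer to the nonlocal problem and $u,v$ to the local one. Constants $C$ depend only on $N$, $J$, $c_\pm$ and a bound for $\|f\|_\infty$. The change of variables $(x,t)\mapsto(x/\eps,t/\eps^2)$ leaves \eqref{eq:local} invariant. So in the proofs we take $\eps=1$, and we write $La=(J*a-a)/\sigma$.

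\head{Organization of the paper} Section~2 collects the general tools. Section~3 studies dilated data and bounds the size of the mushy region. The main theorem is proved in Section~4 and applied to free boundaries in Section~5. Section~6 contains some final comments, and an estimate for the nonlocal heat kernel is left to an appendix.

\section{Basic theory of the two models}

\subsection{The kernel}
Let $S_ra(x)$ be the mean of $a$ on $\partial B_r(x)$. Let $g_r$ be the Green function of $-\Delta$ in $B_r$ with pole at $0$, extended by zero. Then $g_r$ increases with $r$, $\int g_r=r^2/(2N)$, and $\Delta(g_r*a)=S_ra-a$.

Call $P$ \emph{admissible} if it is a radial probability density supported in $\overline{B_1}$. In that case $P*a=\int S_ra\dd\pi_P(r)$ for a probability measure $\pi_P$ on $(0,1]$. We define
\[
K_P=\int g_r\dd\pi_P(r),\qquad K=K_J/\sigma .
\]

\begin{lemma}\label{lem:kernel}
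{\rm(i)} $K$ is admissible, $La=\Delta(K*a)$, and $K_K\le K$.

{\rm(ii)} For each admissible $P$ there is an even finite measure $M_P$ such that $P*a-a=M_P*La$.

{\rm(iii)} There is an even finite signed measure $\mathfrak m$, supported in some ball $\overline{B_{R_0}}$, such that every bounded $a\ge0$ satisfies $K*a\le\mathfrak m*La$ a.e.\ on $\{a=0\}$.
\end{lemma}

\begin{proof}
(i) The first two claims follow from the properties of $g_r$. For the third, note that $K$ is a superposition of the radial functions $g_s$, $s\le1$. Each has mass at most $1$ and charges only radii $r\le s$, for which $g_r\le g_s$.

(ii) Since $1-\hat J=\sigma|\xi|^2\hat K$, we have $\hat K>0$. The Fourier transform of $\delta_0-J+\sigma K$ is $\sigma(1+|\xi|^2)\hat K$, which never vanishes and tends to $1$ at infinity. By Wiener's lemma this measure has a convolution inverse $M_0\in\delta_0+L^1$. Then $M_P=\sigma(K_P+\delta_0-P)*M_0$ has Fourier transform $\hat K_P/\hat K$, as required.

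(iii) The function $J*J$ is continuous and positive near $0$. Hence there are an even integer $R_0$ and a constant $C_1$ such that $K*J\le C_1J^{*R_0}$. For $\mathfrak m=\sigma\big(C_1\sum_{i=0}^{R_0-1}J^{*i}-K\big)$ we get
\[
\mathfrak m*La=C_1(J^{*R_0}*a-a)-K*J*a+K*a\ge K*a-C_1a.\qedhere
\]
\end{proof}

The operator $Le^{tL}$ is the convolution with a finite measure, whose total variation measure we denote by $|Le^{tL}|$. We show in the appendix that
\begin{equation}\label{eq:analytic}
|Le^{tL}|(\R^N)\le C/(1+t).
\end{equation}

\begin{lemma}\label{lem:maxreg}
Let $c\in\{c_+,c_-\}$, and let $z\in W^{1,1}((0,\tau);L^1)$ satisfy $z\ge0$ and $c\,\partial_tz-Lz\le F$. Then
\[
\int_0^\tau\|Lz\|_1\le C\log(2+\tau)\Big(\|z(0)\|_1+\int_0^\tau\|F\|_1\Big).
\]
\end{lemma}

\begin{proof}
The function $F_0=c\,\partial_tz-Lz$ satisfies $F_0\le F$ and $\iint F_0\ge-c\|z(0)\|_1$. Therefore $\iint|F_0|\le2\iint|F|+c\|z(0)\|_1$. Now use Duhamel's formula and \eqref{eq:analytic}.
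\end{proof}

\subsection{Bounded solutions}
Let $f\in L^\infty$. Problem \eqref{eq:nonlocal} is an ordinary differential equation with a Lipschitz right-hand side in $L^\infty$, and also in $L^1\cap L^\infty$. Problem \eqref{eq:local} has a unique bounded distributional solution. It belongs to $C([0,\infty);L^1_{\rm loc})$, and $v\in H^1_{\rm loc}(\R^N\times(0,\infty))$. Any two solutions of the same problem satisfy Kato's inequality,
\begin{equation}\label{eq:kato}
\partial_t(u_1-u_2)_+\le\Delta(v_1-v_2)_+,\qquad
\partial_t(U_1-U_2)_+\le L(V_1-V_2)_+ .
\end{equation}
These facts are classical for \eqref{eq:local}, see \cite{Me,Va}. For \eqref{eq:nonlocal}, the inequality follows on multiplying by $\ind_{\{U_1>U_2\}}$. In both cases it gives the comparison principle, and it shows that the $L^1$ norm of the positive part of the difference does not increase.

Comparing with the constants $1$ and $0$ in \eqref{eq:kato}, we find
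\begin{equation}\label{eq:mu}
\mu^\pm:=\Delta v_\pm-c_\pm\partial_tv_\pm\ge0,\qquad
\nu^\pm:=LV_\pm-c_\pm\partial_tV_\pm\ge0 .
\end{equation}
These measures have total mass at most $\|f\|_1$, and $\nu^\pm$ and $K*\mu^\pm$ are functions. Since $u_+=u+c_-v_-$ and $(1-u)_+=1-u+c_+v_+$, we have
\begin{equation}\label{eq:parts}
\partial_tu_+=\Delta v_+-\mu^-,\qquad \partial_t(1-u)_+=\Delta v_--\mu^+ .
\end{equation}
The same identities hold for $U$, with $L$ and $\nu^\pm$ in place of $\Delta$ and $\mu^\pm$.

\begin{lemma}\label{lem:locality}
Let $u_1,u_2$ be bounded solutions, both local or both nonlocal, with $u_1(0)\le u_2(0)$ in $B_R(x_0)$. If $\tau\ge1$ and $t\le3\tau$, then
\[
\int_{B_1(x_0)}(u_1-u_2)_+(t)\le C\tau^{N/2}e^{-R/(2\sqrt\tau)}.
\]
\end{lemma}

\begin{proof}
The function $\zeta=e^{-|x-x_0|/\sqrt\tau}$ satisfies $\Delta\zeta\le\zeta/\tau$, and hence $L\zeta\le C\zeta/\tau$. Test \eqref{eq:kato} with $\zeta$ and apply Gronwall's lemma.
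\end{proof}

Although \eqref{eq:nonlocal} does not smooth the data, $|\partial_tU|$ has an almost bounded potential. We state this in dual form.

\begin{lemma}\label{lem:trace}
Let $U$ be a bounded nonlocal solution. For every $t\ge0$ and every nonnegative $Q\in L^1$,
\[
\int Q\,|K*V-V|(t)\le C\log(2+t)\Big(\|LQ\|_1+\frac{\|Q\|_1}{1+t}\Big).
\]
\end{lemma}

\begin{proof}
Fix $t$. Put $\lambda=1/(1+t)$, $\mathcal R=(\lambda-L)^{-1}$ and $\psi=\mathcal R|\partial_tU(t)|$. By Lemma~\ref{lem:kernel}(ii),
\[
|K*V-V|\le|M_K|*|\partial_tU|=(\lambda-L)(|M_K|*\psi).
\]
So it is enough to show that $\psi\le C\log(2+t)$. This is clear for $t\le1$, and we assume $t>1$.

The operator $\mathcal R$ is the convolution with a positive measure of mass $1+t$, and $\mathcal RL=\lambda\mathcal R-I$. Applying $\mathcal R$ to \eqref{eq:kato}, we see that $z(s)=\mathcal R|U(s+h)-U(s)|$ satisfies $\partial_sz\le C\lambda z$. Thus $z(t)\le Cz(s)$ for $s\le t$. Dividing by $h$, letting $h\to0$ and averaging in $s$, we get
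\[
\psi\le\frac Ct\,\mathcal R\int_0^t\big(|LV_+|+|LV_-|\big)\dd s .
\]
By \eqref{eq:mu} and Duhamel's formula,
\[
\int_0^t|LV_\pm|\le\Big(\int_0^{t/c_\pm}|Le^{sL}|\dd s\Big)*\Big(c_\pm V_\pm(0)+\int_0^t\nu^\pm\Big).
\]
The first factor has mass at most $C\log(2+t)$. The second is at most $2c_\pm V_\pm(0)+L\int_0^tV_\pm$, so its image under $\mathcal R$ is bounded by $Ct$.
\end{proof}

\subsection{A one-sided energy inequality}
The usual $H^{-1}$ estimate controls the size of a difference of solutions. The next one controls only its distance to the cone of nonpositive functions.

\begin{lemma}\label{lem:energy}
Let $e,q\in C([0,\tau];L^1)$ be bounded functions with $\partial_te=\Delta q$. For $0<\lambda\le1$,
\[
\iint e_+q_+\le\iint(eq)_-+\frac{\|e_+(0)\|_2^2}{2\lambda}+C\lambda^{1/4}\int_0^\tau\|e\|_{N+1}\|q\|_1 .
\]
\end{lemma}

\begin{proof}
After mollifying in $x$ we may assume that $e\in C^1([0,\tau];L^2)$. Let
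\[
\Phi(e)=\max\Big\{\int\psi e-\frac12\int\big(|\nabla\psi|^2+\lambda\psi^2\big):\ \psi\in H^1,\ \psi\ge0\Big\}.
\]
Then $0\le\Phi(e)\le\|e_+\|_2^2/(2\lambda)$. The maximizer $\psi$ depends in a Lipschitz way on $e\in L^2$, so $\Phi$ is $C^1$ with gradient $\psi$.

The Lewy--Stampacchia inequality for this obstacle problem \cite{Ro} states that $\phi=\lambda\psi-\Delta\psi$ satisfies $e\le\phi\le e_+$ a.e. Consequently $\phi q\ge e_+q_+-(eq)_-$, and
\[
\frac{\mathrm d}{\mathrm dt}\Phi(e)=\int q\,\Delta\psi\le-\int e_+q_++\int(eq)_-+\|\lambda\psi\|_\infty\|q\|_1 .
\]
Finally, $\lambda\psi\le\lambda(\lambda-\Delta)^{-1}e_+$. The kernel of this operator has $L^{(N+1)/N}$ norm $C\lambda^{N/(2N+2)}\le C\lambda^{1/4}$. We conclude by integrating in time.
\end{proof}

\section{Dilated data and mushy regions}

Let $f$ be bounded and sharp. The functions $f^k$ in \eqref{eq:dilated} are sharp as well, and we put $f^0=f$. Let $u^k$ and $U^k$ be the local and nonlocal solutions with datum $f^k$. For $0\le k\le l$, translation invariance and comparison give
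\begin{equation}\label{eq:order}
u^k(\cdot+z,t)\le u^l(\cdot,t),\quad U^k(\cdot+z,t)\le U^l(\cdot,t)\quad\text{a.e., if }|z|\le l-k .
\end{equation}
In particular, an average over a unit ball at one level lies between the values at the two neighboring levels. We use this repeatedly.

The substitution $u\mapsto1-u$ preserves both problems, with $c_+$ and $c_-$ exchanged. Hence each upper bound below has a companion lower bound.

\subsection{Size of the mushy region}

\begin{proposition}\label{prop:mushy}
For all $t\ge0$ and $k\ge0$:

{\rm(i)} $U^{k+1}\ge1$ a.e.\ on $\{U^k>0\}$;

{\rm(ii)} $u^k_+(x,t)\,(1-u^{k+1}(y,t))_+=0$ for a.e.\ $(x,y)$ with $|x-y|<1$.
\end{proposition}

\begin{proof}
(i) By \eqref{eq:parts},
\[
\sigma\,\partial_t\big[U^k_+(1-U^{k+1})_+\big]\le(J*V^k_+)(1-U^{k+1})_++U^k_+\,(J*V^{k+1}_-).
\]
By \eqref{eq:order}, $U^{k+1}>1$ where $J*V^k_+>0$, and $U^k<0$ where $J*V_-^{k+1}>0$. So the right-hand side vanishes. The product vanishes at $t=0$ because $f^k$ is sharp.

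(ii) Let $P$ be smooth, positive in $B_{1/2}$ and zero elsewhere. Then
\begin{align*}
\partial_t\big[(P*u^k_+)\,(P*(1-u^{k+1})_+)\big]&\le(\Delta P*v^k_+)\,(P*(1-u^{k+1})_+)\\
&\quad+(P*u^k_+)\,(\Delta P*v_-^{k+1}).
\end{align*}
Again the right-hand side and the initial value vanish.
\end{proof}

\rem Part (ii) is a form of the theorem in \cite{GZ}. By (i) and its companion, $U^1-U^{-1}\ge1$ on the mushy region of $U$. Restoring $\eps$, the $L^1$ contraction gives
\[
|\{0<U_\eps(t)<1\}|\le\int(f^\eps-f^{-\eps})\qquad\text{for all }t\ge0 .
\]
For compactly supported, piecewise Lipschitz data this is $O(\eps)$. It remains to find where this set is.

\subsection{Trading time for levels}\label{ss:time}
Let $T$ be large and $\Lambda=\log T$. Let $p$ be a large number depending only on $N$, to be fixed in Section~\ref{ss:hole}. Until the end of that section we assume that $f$ is supported in $\overline{B_{T^2}}$, and we only use levels $0\le k\le T^2$. Then the $L^1$ norms of the solutions, and the masses in \eqref{eq:mu}, are at most $CT^{2N}$.

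\begin{lemma}\label{lem:time}
There is a constant $C$ such that, for large $T$:

{\rm(i)} $\|(U^0(t)-u^l(t))_+\|_1\le T^{-p}$ if $t\le\Lambda^4$ and $l\ge C\Lambda^3$;

{\rm(ii)} $\|(u^k(s_1)-u^{k+l}(s_2))_+\|_1\le T^{-p}$ if $1\le\tau\le T$, $s_1,s_2\in[\tau/2,3\tau]$ and $l\ge C\Lambda|s_1-s_2|/\sqrt\tau$.
\end{lemma}

\begin{proof}
We integrate over the balls $B_1(x_0)$, and then in $x_0$. The centers with $|x_0|>T^3$ contribute less than any power of $1/T$. To see this, compare each solution with $0$ by Lemma~\ref{lem:locality}, with $R=|x_0|/2$. So it suffices to bound the integral over $B_1(x_0)$ by $T^{-p-3N-1}$ for a.e.\ $x_0$.

(i) Let $R=C'\Lambda^3$ and $a=f^R(x_0)$. Then $f\le a\le f^{2R}$ in $B_R(x_0)$. Compare both $U^0$ and $u^{2R}$ with the constant $a$ by Lemma~\ref{lem:locality}, with $\tau=\Lambda^4$, and take $C'$ large.

(ii) Let $R=C'\Lambda\sqrt\tau$ and $a=\sqrt{s_1/s_2}$. We choose $C$ so that $|a-1|R\le l/2$. The function
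\[
\tilde u(x,t)=u^{k+l/2}(x_0+a(x-x_0),a^2t)
\]
solves the local equation, and $\tilde u(0)\le f^{k+l}$ in $B_R(x_0)$. By \eqref{eq:order} and Fubini's theorem, $u^k(s_1)\le\tilde u(s_2)$ a.e.\ in $B_1(x_0)$, for a.e.\ $x_0$. Apply Lemma~\ref{lem:locality} to $\tilde u$ and $u^{k+l}$.
\end{proof}

\section{Pointwise bounds in the macroscopic limit}

\begin{theorem}\label{thm:main}
Let $f\in L^\infty(\R^N)$ satisfy $f\notin(0,1)$ a.e. There is a constant $C$, depending only on $N$, $J$, $c_\pm$ and $\|f\|_\infty$, with the following property. Let $\eps>0$, $T\ge2$ and $\delta=C\eps\log^4T$. Let $U_\eps$ solve \eqref{eq:nonlocal}, and let $u^{\pm\delta}$ solve \eqref{eq:local} with the data \eqref{eq:dilated}. Then, for every $t\in[0,T\eps^2]$,
\begin{equation}\label{eq:main}
u^{-\delta}(t)-\frac1T\le U_\eps(t)\le u^\delta(t)+\frac1T\qquad\text{a.e.\ in }\R^N,
\end{equation}
and, up to null sets,
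\begin{equation}\label{eq:inclusions}
\{u^{-\delta}(t)>0\}\subset\{U_\eps(t)\ge1\}\subset\{U_\eps(t)>0\}\subset\{u^\delta(t)\ge1\}.
\end{equation}
\end{theorem}

\subsection{One dyadic time interval}
We keep the setting of Section~\ref{ss:time}. The theorem will follow by iterating the next result.

\begin{proposition}\label{prop:step}
For large $T$ there is a number $M\le C\Lambda^3$ with the following property. Let $\Lambda^4\le\tau\le\tau'\le\min(2\tau,T)$ and $0\le k_*\le T$. Then the nonlocal solution $U$ that starts at time $\tau$ from $u^{k_*}(\tau)$ satisfies
\[
\|(U(\tau')-u^{k_*+2M}(\tau'))_+\|_1\le T^{-3}.
\]
\end{proposition}

For the proof we relabel the levels. For $|j|\le M$ we write $u^j$ for $u^{k_*+M+j}$, and $U^j$ now denotes the nonlocal solution with $U^j(\tau)=u^j(\tau)$. Property \eqref{eq:order} holds for both families. Double integrals are taken over $\R^N\times(\tau,\tau')$.

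We denote by $\vartheta$ any nonnegative quantity bounded by $T^{b-p/8}$ for large $T$. Here $b$ depends only on $N$, and not on $p$.

The local solutions will be evaluated at a shifted time $t+h$, and we shall average over $h$. Put
\[
\omega=(\tau\Lambda)^{-1/2},\qquad \rho(h)=\frac{\omega}{\pi\cosh\omega h},\qquad h_0=\frac{p\Lambda}{\omega}.
\]
Then $\int\rho=1$, $|\rho'|\le\omega\rho$, and $|\rho^{(i)}|\le C\omega^i\rho$ for $i=2,3$. On $\{|h|\ge h_0\}$, both $\rho$ and its integral are at most $CT^{-p}$. For large $T$ we have $h_0\le\tau/2$. Hence there is $n_0\le C\Lambda^{5/2}$ such that Lemma~\ref{lem:time}(ii) applies to the times $t$ and $t+h$, in either order, whenever $t\in[\tau,\tau']$, $|h|\le h_0$ and $l\ge n_0$.

The function $\gamma(a,a')=(a-a')_+(\Gamma(a)-\Gamma(a'))_+$ is nondecreasing in $a$ and nonincreasing in $a'$. Therefore
\[
G(n)=\int_{-h_0}^{h_0}\rho(h)\iint\gamma\big(U^{-n}(x,t),u^n(x,t+h)\big)\dd x\dd t\dd h
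\]
is nonincreasing in $n$. Let $d=R_0+4$. We fix $n$ with $n_0+d\le n\le M-n_0-d$, and set
\[
E=G(n-d)-G(n+d)+\vartheta .
\]
Our goal is to prove that $G(n+1)\le C\Lambda^2E$.

\subsection{Estimate of the latent heat}
We first control the overlap between nonlocal water and local ice. For $|j+n|\le d-1$ and $|k-n|\le d-1$, let
\[
Y_{j,k}=U^j_+\;K*(1-u^k)_+,\qquad
D_{j,k}=\nu^{j,-}\;K*(1-u^k)_++U^j_+\;K*\mu^{k,+}.
\]
Here $\nu^{j,\pm}$ and $\mu^{k,\pm}$ are the measures \eqref{eq:mu} of $U^j$ and $u^k$. Nonlocal quantities are taken at time $t$, and local ones at time $t+h$.

\begin{lemma}\label{lem:latent}
For such $j$ and $k$,
\[
\int_{-h_0}^{h_0}\rho(h)\Big(\sup_t\|Y_{j,k}\|_1+\iint\big(D_{j,k}+|\partial_tY_{j,k}|\big)\Big)\dd h\le CE .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:parts},
\begin{equation}\label{eq:Y}
\partial_tY_{j,k}+D_{j,k}=(LV^j_+)\;K*(1-u^k)_++U^j_+\,Lv^k_- .
\end{equation}
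Write $\overline U=U^{-n+d}$, $\underline U=U^{-n-d}$, $\overline u=u^{n+d}$ and $\underline u=u^{n-d}$, and likewise for the temperatures. By \eqref{eq:order}, the right-hand side of \eqref{eq:Y} is bounded in absolute value by $(I_1+I_2)/\sigma$, where
\[
I_1=(\overline V_+-\underline V_+)(1-\underline u)_+,\qquad I_2=\overline U_+(\underline v_--\overline v_-).
\]

We claim that $I_1$ and $I_2$ are at most $\gamma(\overline U,\underline u)-\gamma(\underline U,\overline u)$, which is the integrand of $G(n-d)-G(n+d)$. If $I_1>0$, then $\underline u<1<\overline U$ and $\gamma(\underline U,\overline u)\le(\overline U-\underline u)(\underline V_+-\underline v)$. So the difference is at least $(\overline U-\underline u)(\overline V_+-\underline V_+)\ge I_1$. If $I_2>0$, then $\underline u<0<\overline U$ and $\gamma(\underline U,\overline u)\le(\overline U-\underline u)(\overline V+\overline v_-)$. So the difference is at least $(\overline U-\underline u)(\underline v_--\overline v_-)\ge I_2$.

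At the initial time, Proposition~\ref{prop:mushy}(ii) gives $u^j_+(\tau)\;K*(1-u^{j+1}(\tau))_+=0$. Hence, by Lemma~\ref{lem:time}(ii),
\[
\|Y_{j,k}(\tau)\|_1\le C\|(u^{j+1}(\tau)-u^k(\tau+h))_+\|_1\le\vartheta .
\]
Since $Y_{j,k}$ and $D_{j,k}$ are nonnegative, integration of \eqref{eq:Y} bounds both of them. The bound for $\partial_tY_{j,k}$ then follows from \eqref{eq:Y} itself.
\end{proof}

\subsection{Estimate of the temperature}
We next prove a substitute for Kato's inequality between a nonlocal and a local solution. For a function $z(x,t,s)$ and a weight $\eta$ we write
\[
[z]_\eta(x,t)=\int_0^\infty\eta(s-t)\,z(x,t,s)\dd s .
\]
Inside the brackets, nonlocal quantities are taken at time $t$ and local ones at time $s$.

\begin{lemma}\label{lem:temperature}
Let $i\in\{n-1,n\}$, $U=U^{-i}$, $u=u^i$ and $Q_i=[(V-v)_+]_\rho$. Then
\begin{gather}
\sup_t\|Q_i\|_1\le CE,\qquad\iint|LQ_i|\le C\Lambda E,\label{eq:Q}\\
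\iint_{\{U<1\}}[(K*V_+-v_+)_+]_\rho\le C\Lambda E.\label{eq:front}
\end{gather}
\end{lemma}

\begin{proof}
We treat the two phases separately. Let $(A,B,c,\alpha,\beta)$ be either
\[
(V_+,\,v_+,\,c_+,\,0,\,\mu^+)\qquad\text{or}\qquad(-V_-,\,-v_-,\,c_-,\,\nu^-,\,0).
\]
We call these the warm case and the cold case. In both, \eqref{eq:mu} gives
\[
c\,\partial_tA\le LA+\alpha,\qquad c\,\partial_sB\ge\Delta B-\beta .
\]
Put $w=(A(x,t)-B(x,s))_+$. The two functions $w$ add up to $(V-v)_+$, so it suffices to prove \eqref{eq:Q} for each $[w]_\rho$.

Below, $\eta$ is either $\rho$ or $\rho_1=2\rho+\rho'/\omega$. Thus $\rho\le\eta\le3\rho$, $|\eta'|\le C\omega\eta$ and $|\eta''|\le C\omega^2\eta$.

\smallskip
\noindent\textsc{Step 1 --} \textit{For $P\in\{J,K\}$ and $P^\sharp=|x|^2P/(2N)$, we have}
\begin{equation}\label{eq:mean}
[(P*A-B)_+]_\eta\le P*[w]_\eta+c\,P^\sharp*[w]_{\eta'}+C\omega^2P*[w]_\eta+X,
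\end{equation}
\textit{where $X\ge0$ and $\iint X\le CE$.}

\smallskip
Fix $t$. We mollify $A$ in $x$, and $B$ and $\beta$ in $x$ and forward in $s$. We may then argue with smooth functions, and pass to the limit in $L^1_{\rm loc}$ at the end.

Given $y$ and $r\le1$, let $Z$ be the harmonic function in $B_r(y)$ with boundary values $A(\cdot,t)$. Let $W=(Z-B)_+$. Then $W=w$ on $\partial B_r(y)$ and $W(y,s)=(S_rA-B)_+(y)$. By convexity, $c\,\partial_sW-\Delta W\le\beta$. In the warm case $W\equiv0$ unless $A\not\equiv0$ in $B_2(y)$, and in that event $U^{-i+2}(y,t)>1$ by \eqref{eq:order}. So in both cases we may replace $\beta$ by $U_+^{-i+2}(y,t)\,\beta$.

Let $\tilde g_r$ solve $-\Delta\tilde g_r=g_r$ in $B_r$ with zero boundary values. Since $g_r$ is radial with mass at most $1$, we have $0\le\tilde g_r\le g_r$. Consider the test function
\[
\Psi(x,s)=g_r(x-y)\,\eta+\tilde g_r(x-y)\,(c\eta'+C_1\omega^2\eta),\qquad\eta=\eta(s-t).
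\]
We fix $C_1$ large and then take $T$ large, so that $\omega$ is small. Then $0\le\Psi\le2g_r\eta$, and
\[
-\Delta\Psi-c\,\partial_s\Psi=\eta\,\delta_y+C_1\omega^2\eta\,g_r-c\,\tilde g_r\,(c\eta''+C_1\omega^2\eta')\ge\eta\,\delta_y .
\]
The function $\Psi$ vanishes on $\partial B_r(y)$. The outward flux of $-\nabla\Psi$ is uniform on that sphere, with total $\eta+\frac{r^2}{2N}(c\eta'+C_1\omega^2\eta)$. Green's formula, applied first to smooth convex approximations of the positive part, gives at the point $y$
\begin{align*}
[(S_rA-B)_+]_\eta\le{}&S_r[w]_\eta+\frac{r^2}{2N}\,S_r\big(c[w]_{\eta'}+C_1\omega^2[w]_\eta\big)\\
&+2U^{-i+2}_+[g_r*\beta]_\eta+C\eta(-t)\big(S_r|A|+g_r*|B(0)|\big).
\end{align*}
The last term comes from $s=0$.

We integrate with respect to $\pi_P$, and use Jensen's inequality and $K_P\le CK$. This gives \eqref{eq:mean}, where $X$ is $CU^{-i+2}_+[K*\beta]_\rho$ plus a term whose integral is $\vartheta$, because $t\ge h_0$. In the first term, the part with $|s-t|\le h_0$ is controlled by $D_{-i+2,i}$ through Lemma~\ref{lem:latent}. The remaining part has integral $\vartheta$.

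\smallskip
\noindent\textsc{Step 2 --} \textit{With $\tilde J=J^\sharp/\sigma$ and a new $X$ of the same kind,}
\begin{equation}\label{eq:closed}
c\,\partial_t[w]_\eta-L[w]_\eta\le c\big(\tilde J*[w]_{\eta'}-[w]_{\eta'}\big)+C\omega^2J*[w]_\eta+X .
\end{equation}

\smallskip
For fixed $s$ we have
\[
\sigma c\,\partial_tw\le\ind_{\{A>B\}}(J*A-A+\sigma\alpha)\le(J*A-B)_+-w+\sigma\alpha\ind_{\{A>B\}} .
\]
Moreover $\partial_t[w]_\eta=[\partial_tw]_\eta-[w]_{\eta'}$. So \eqref{eq:closed} follows from \eqref{eq:mean} with $P=J$, once the term with $\alpha$ is absorbed in $X$. That term is present only in the cold case. There $A>B$ implies $u<0$, and hence $\ind_{\{A>B\}}\le K*(1-u^{i-1})_+$. Thus it is controlled by $D_{-i,i-1}$, as in Step~1.

\smallskip
\noindent\textsc{Step 3 --} \textit{Proof of \eqref{eq:Q}.}

\smallskip
Lemma~\ref{lem:time}(ii) gives $\|[w]_\rho(\tau)\|_1\le\vartheta$. By the definition of $\sigma$, the kernel $\tilde J$ is admissible. So the first term on the right of \eqref{eq:closed} has zero integral in $x$. Since $\omega^2\tau\le1$, Gronwall's lemma yields $\sup_t\|[w]_\rho\|_1\le CE$.

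For both weights, the right-hand side of \eqref{eq:closed} therefore has space-time $L^1$ norm at most $C\omega\tau E$; note that $\omega\tau\ge1$. Lemma~\ref{lem:maxreg} gives $\iint|L[w]_\eta|\le C\Lambda\omega\tau E$. Since $\rho'=\omega(\rho_1-2\rho)$, we deduce that
\[
\iint|L[w]_{\rho'}|\le C\Lambda\omega^2\tau E=CE .
\]
Now $\tilde J*[w]_{\rho'}-[w]_{\rho'}=M_{\tilde J}*L[w]_{\rho'}$. So for $\eta=\rho$ the right-hand side of \eqref{eq:closed} has in fact norm at most $CE$. A second application of Lemma~\ref{lem:maxreg} gives $\iint|L[w]_\rho|\le C\Lambda E$.

\smallskip
\noindent\textsc{Step 4 --} \textit{Proof of \eqref{eq:front}.}

\smallskip
In the warm case $[w]_\rho$ vanishes on $\{U<1\}$. On this set, \eqref{eq:mean} with $P=K$ and Lemma~\ref{lem:kernel}(iii) give
\[
[(K*V_+-v_+)_+]_\rho\le CK*[w]_\rho+X\le C|\mathfrak m|*|L[w]_\rho|+X .
\]
We conclude by Step~3.
\end{proof}

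\subsection{Filling the hole}\label{ss:hole}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For $|h|\le h_0$, write $U=U^{-n}(t)$ and $u=u^n(t+h)$, and set
\[
e=U-u,\qquad q=K*V-v .
\]
Then $\partial_te=\Delta q$ by Lemma~\ref{lem:kernel}(i), and $e_+q_+\ge\gamma(U^{-n-1},u^{n+1})$ by \eqref{eq:order}. Also $\|e_+(\tau)\|_2^2\le CT^{-p}$ by Lemma~\ref{lem:time}(ii). Lemma~\ref{lem:energy} with $\lambda=T^{-p/2}$ gives
\begin{equation}\label{eq:G}
G(n+1)\le\int_{-h_0}^{h_0}\rho(h)\iint(eq)_-\dd h+\vartheta .
\end{equation}

Let $\chi(a)=\min(a_+,1)$ and $\ell(a)=c_+a_+-c_-a_-$, so that $u=\chi(u)+\ell(v)$. Then
\[
e=\chi(U)(1-\chi(u))-(1-\chi(U))\chi(u)+(\ell(V)-\ell(v)).
\]
We examine the product of each of these three terms with $q$. Where the first is nonzero we have $v\le0$, so $q\ge-K*V_-$. Where the second is nonzero we have $U<1$ and $v\ge0$, so $q\le K*V_+-v_+$. The third has sign opposite to that of $q$ only if $v$ lies between $V$ and $K*V$. In that case $|V-v|$ and $|q|$ are both at most $|K*V-V|$, and one of them is at most $(V^{-n+1}-v^{n-1})_+$. Therefore
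\begin{equation}\label{eq:three}
\begin{aligned}
(eq)_-\le{}&Y_{-n,n-1}\,(K*V_-)+\ind_{\{U<1\}}(K*V_+-v_+)_+\\
&+C\,(V^{-n+1}-v^{n-1})_+\,|K*V-V| .
\end{aligned}
\end{equation}

\smallskip
\noindent\textsc{First term.} Write $Y=Y_{-n,n-1}$. Since $V_-=0$ where $Y>0$, Lemma~\ref{lem:kernel}(iii) and \eqref{eq:mu} give
\[
Y\,(K*V_-)\le Y\,(\mathfrak m*\nu^{-n,-})+c_-Y\,\partial_t(\mathfrak m*V_-).
\]
By \eqref{eq:order}, $|\mathfrak m|*Y\le CK*(1-u^{n-1-R_0})_+$. So the integral of the first summand is at most $C\iint D_{-n,n-1-R_0}$. An integration by parts in time bounds the integral of the second by $C\sup_t\|Y\|_1+C\iint|\partial_tY|$. By Lemma~\ref{lem:latent}, the contribution to \eqref{eq:G} is at most $CE$.

\smallskip
\noindent\textsc{Second term.} By \eqref{eq:front}, its contribution is at most $C\Lambda E$.

\smallskip
\noindent\textsc{Third term.} The factor $|K*V-V|$ does not depend on $h$. By Lemma~\ref{lem:trace} and \eqref{eq:Q}, the contribution is at most
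\[
C\iint Q_{n-1}|K*V-V|\le C\Lambda\int_\tau^{\tau'}\Big(\|LQ_{n-1}\|_1+\frac{\|Q_{n-1}\|_1}{1+t-\tau}\Big)\dd t\le C\Lambda^2E .
\]

\smallskip
\noindent\textsc{Iteration.} We have shown that
\[
G(n+d)\le C\Lambda^2\big(G(n-d)-G(n+d)\big)+\vartheta,
\]
with $\vartheta$ independent of $n$. Putting $\theta=C\Lambda^2/(1+C\Lambda^2)$, this reads
\[
G(n+d)\le\theta\,G(n-d)+(1-\theta)\vartheta .
\]
Since $G(0)\le CT^{2N+1}$, after $C\Lambda^3$ iterations we reach a level $n\le C\Lambda^3$ with $G(n-d)\le\vartheta$. For this $n$ we have $E\le\vartheta$. We take $M=n+n_0+d$, which is legitimate because no constant has depended on $M$.

Now $(U^{-n}-u^n)_+\le Y_{-n,n-1}+C(V^{-n}-v^n)_+$. By Lemma~\ref{lem:latent} and \eqref{eq:Q}, there is a shift $|h|\le h_0$ such that
\[
\|(U^{-n}(\tau')-u^n(\tau'+h))_+\|_1\le\vartheta .
\]
Lemma~\ref{lem:time}(ii) removes the shift at the cost of $n_0$ levels. Hence $\|(U^{-M}-u^M)_+(\tau')\|_1\le T^{b-p/8}$, with $b=b(N)$. We finally fix $p=8(b+3)$.
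\end{proof}

\subsection{General bounded data}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $\eps=1$. By symmetry it suffices to prove the upper bound in \eqref{eq:main} and the last inclusion in \eqref{eq:inclusions}. Enlarging $C$, we may assume that $T$ is large. We return to the labels of Section~3.

Suppose first that $f$ is supported in $\overline{B_{T^2}}$, and let $t\le T$. We use Lemma~\ref{lem:time}(i) up to time $\Lambda^4$. We then use Proposition~\ref{prop:step} on at most $2\Lambda$ consecutive dyadic intervals. Each interval costs $2M$ levels. The errors simply add up, since the nonlocal flow does not increase $\|(U_1-U_2)_+\|_1$. Thus
\begin{equation}\label{eq:L1}
\|(U^0(t)-u^k(t))_+\|_1\le T^{-2},\qquad k=C\Lambda^4 .
\end{equation}

Now let $f$ be arbitrary and $x_0\in\R^N$. We apply \eqref{eq:L1} to the sharp datum $f^1\ind_{B_{T^2}(x_0)}$. In $B_{T^2/2}(x_0)$ this datum equals $f^1$, and its dilation by $k$ is at most $f^{k+1}$. Lemma~\ref{lem:locality}, with $\tau=T$, then gives
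\[
\int_{B_1(x_0)}(U^1(t)-u^{k+1}(t))_+\le2T^{-2}.
\]
By \eqref{eq:order}, for a.e.\ $x_0$ the integrand is at least $(U^0-u^{k+2})(x_0,t)$. This proves \eqref{eq:main}.

As for the inclusion, $U^1\ge1$ on $\{U^0>0\}$ by Proposition~\ref{prop:mushy}(i). Applying \eqref{eq:main} to $f^1$, we get $u^{k+3}\ge1-1/T>0$ on this set. By Proposition~\ref{prop:mushy}(ii) and \eqref{eq:order}, $u^{k+5}\ge1$ there.
\end{proof}

\section{Free boundaries and asymptotic behavior}

Theorem~\ref{thm:main} reduces the location of the nonlocal phases to a question about the classical problem alone: how its solution responds to a dilation of the data. We give three situations in which the answer is immediate.

\subsection{Lipschitz fronts}
Let $\xi$ be a unit vector and $0<\kappa<1$. Suppose that $f$ is nondecreasing in every direction belonging to $B_\kappa(\xi)$. Then $u(t)$ has the same property. Hence its interface, when nonempty, is a Lipschitz graph in the direction $\xi$.

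\begin{corollary}\label{cor:graph}
Let $f$ be bounded, sharp and monotone in this sense. For all $\eps>0$ and $t\ge0$, put $T=2+t/\eps^2$ and $r=C\kappa^{-1}\eps\log^4T$. Then
\[
u(x-r\xi,t)-\frac1T\le U_\eps(x,t)\le u(x+r\xi,t)+\frac1T\qquad\text{for a.e.\ }x .
\]
At distance greater than $r$ from the classical interface there is no mushy region, and the two models are in the same phase.
\end{corollary}

\begin{proof}
With $\delta=\kappa r$ we have $f(\cdot-r\xi)\le f^{-\delta}\le f^\delta\le f(\cdot+r\xi)$. Apply Theorem~\ref{thm:main} and the comparison principle.
\end{proof}

For fixed $t$ this is convergence of the free boundaries at the rate $\eps\log^4(1/\eps)$. No lower bound on the flux is needed, and corners are allowed.

For $\eps=1$ it is a large time result: the nonlocal front stays within $O(\log^4t)$ of the classical one. If moreover $f$ is homogeneous of degree zero, then $u$ is self-similar. In that case the mushy region lies within $O(\log^4t)$ of $\sqrt t\,\Sigma$, where $\Sigma$ is the interface of $u(1)$.

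\subsection{A melting block of ice}
In the next example the estimate holds through the extinction of the ice.

\begin{corollary}
Let $\Omega\supset B_{r_0}$ be convex. Let $f=a_0\le0$ in $\Omega$ and $f=a_1\ge1$ outside $\Omega$. Take $T$ and $\delta$ as in Theorem~\ref{thm:main}, and assume that $r=\delta/r_0<1$. Then, for $t\le T\eps^2$ and a.e.\ $x$,
\[
u\Big(\frac x{1+r},\frac t{(1+r)^2}\Big)-\frac1T\le U_\eps(x,t)\le u\Big(\frac x{1-r},\frac t{(1-r)^2}\Big)+\frac1T .
\]
The mushy region lies between the interfaces of these two rescalings of $u$.
\end{corollary}

\begin{proof}
By convexity, $\Omega+B_\delta\subset(1+r)\Omega$ and $(1-r)\Omega+B_\delta\subset\Omega$. Hence $f(\cdot/(1+r))\le f^{-\delta}\le f^\delta\le f(\cdot/(1-r))$.
\end{proof}

\subsection{The Baiocchi variable}
Without any monotonicity we still obtain a uniform rate. The assumption below holds for piecewise Lipschitz data with a compact Lipschitz interface.

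\begin{corollary}
Let $f$ be bounded and sharp. Suppose that $\int_{B_r(x)}(f^\delta-f^{-\delta})\le C_f\,\delta\,r^{N-1}$ for all $x$ and all $r,\delta\in(0,1]$. Then, for every $t_0>0$,
\[
\sup_{t\le t_0}\Big\|\int_0^t\big(\Gamma(U_\eps)-v\big)\dd s\Big\|_\infty=O\big(\eps\log^4(1/\eps)\big)\qquad\text{as }\eps\to0 .
\]
\end{corollary}

\begin{proof}
Take $T=t_0/\eps^2$. By \eqref{eq:main} it is enough to show that $W=\int_0^t(v^\delta-v^{-\delta})$ is $O(\delta)$. With $c=\min(c_+,c_-)$ we have
\[
c\,\partial_tW\le u^\delta-u^{-\delta}=f^\delta-f^{-\delta}+\Delta W .
\]
Thus $W\le\int_0^{t/c}e^{s\Delta}(f^\delta-f^{-\delta})\dd s$. By assumption the integrand is at most $CC_f\,\delta\,(1+s^{-1/2})$.
\end{proof}

\subsection{Optimality}
Take $N=1$ and $f=2\cdot\ind_{(0,\infty)}$. Then $U_\eps$ is nonnegative and nondecreasing in $x$, and $\{U_\eps(t)>1\}$ is a half-line with some endpoint $a(t)$. On $(a(t)-\eps,a(t))$ the equation gives $\partial_tU_\eps>0$. Hence $0<U_\eps<1$ a.e.\ on this interval, for a.e.\ $t$. On the other hand, $u^{\pm\delta}$ are the translates of $u$ by $\mp\delta$. So \eqref{eq:inclusions} cannot hold on any time interval if $\delta<\eps/2$.

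Some growth in $T$ is needed as well. Take $\eps=c_+=1$ and $f=1+\ind_{(0,\infty)}$. The series for $e^{L}$ gives $U(-x,1)-1\ge e^{-Cx\log x}$ for $x\ge2$, whereas $u^\delta(-x,1)-1\le e^{-(x-\delta)_+^2/4}$. Thus \eqref{eq:main} forces $\delta\ge\log T/(C\log\log T)$ for large $T$.

\section{Conclusion}

For sharp initial data, the mushy region of the nonlocal model is confined between two classical interfaces whose initial positions differ by the interaction range, up to a logarithm. This remains true over times of the order of any power of $1/\eps$, whatever singularities the classical solution develops. The one-phase model of \cite{BCQ} is the case $f\ge0$.

We do not expect the power $4$ of the logarithm to be optimal. Sharpness of $f$ enters the proof of \eqref{eq:main} only through the initial value in Lemma~\ref{lem:latent}. We do not know whether \eqref{eq:main} holds when a mushy region is present initially. Radial symmetry of $J$ is used in an essential way, since it makes $K$ nonnegative and compactly supported.

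\section*{Appendix}

We prove \eqref{eq:analytic} by a standard Fourier argument. Since $L$ is bounded, we may assume $t\ge1$. The kernel of $Le^{tL}$ is $-\sigma^{-1}e^{-t/\sigma}\delta_0+\varphi$, where
\[
\sigma\hat\varphi=(\hat J-1)\,e^{t(\hat J-1)/\sigma}+e^{-t/\sigma}.
\]
All derivatives of $\hat J$ belong to $L^2\cap L^\infty$. Moreover, for some $c_0>0$,
\[
c_0\min(|\xi|^2,1)\le1-\hat J\le C|\xi|^2,\qquad|\nabla\hat J|\le C|\xi| .
\]
Note also that the expression for $\hat\varphi$ vanishes when $\hat J=0$. Hence there is $c_1>0$ such that, for $|\alpha|\le N$,
\[
|\partial^\alpha\hat\varphi|\le
\begin{cases}
Ct^{-1+|\alpha|/2}e^{-c_1t|\xi|^2}&\text{if }|\xi|\le1,\\
Ce^{-c_1t}\sum_{|\beta|\le N}|\partial^\beta\hat J|&\text{if }|\xi|\ge1.
\end{cases}
\]
By Plancherel's theorem, $\|(1+|x|/\sqrt t)^N\varphi\|_2\le Ct^{-1-N/4}$. Since $\|(1+|x|/\sqrt t)^{-N}\|_2=Ct^{N/4}$, the Cauchy--Schwarz inequality gives $\|\varphi\|_1\le C/t$. \qed

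\end{document}
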